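\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\veps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
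\renewcommand{\Im}{\operatorname{Im}}

\title[Koopman semigroups on Gaussian RKHSs]{Classification of diffusions whose Koopman semigroup acts on a Gaussian reproducing kernel Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Error bounds for kernel-based learning of dynamics commonly assume that the Koopman operators preserve the underlying Reproducing Kernel Hilbert Space (RKHS). For the Gaussian kernel, this forces deterministic dynamics to be affine. We solve the corresponding classification problem for stochastic differential equations with locally Lipschitz coefficients. If the Koopman operators form a $C_0$-semigroup on the Gaussian RKHS, then the diffusion matrix is a Killing tensor, the drift is at most quadratic with an energy-preserving nonlinearity, and a pointwise Lyapunov inequality holds. These conditions are sufficient if the nonlinearity is divergence-free, which is exactly the quasi-contractive case. Thus, additive noise admits only affine drifts, whereas the Lorenz system qualifies once transport noise is added. For linear equations, we answer a question of Philipp, Schaller, Worthmann, Peitz, and N\"uske in the negative and find the sharp condition. For radial kernels with log-concave spectral density, we show that the threshold for rigidity of Lipschitz drifts is the spectral decay $\exp(-c|\xi|\log|\xi|)$.
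\end{abstract}

\maketitle

\section{Introduction}

\noindent Kernel methods are a standard tool for learning dynamical systems from data. Algorithms such as kernel Extended Dynamic Mode Decomposition~\cite{wrk} and Koopman operator regression~\cite{kostic} approximate the Koopman operator, which propagates expected values of observables, on a Reproducing Kernel Hilbert Space (RKHS). Many of the available error bounds require that this operator maps the RKHS into itself, see, e.g., \cite{koehne,hertel}. For kernels generating Sobolev spaces, regularity of the dynamics is essentially all that is needed~\cite{koehne,hertel}. The Gaussian kernel, although very popular in practice, is much more demanding, since its RKHS consists of entire functions.

For deterministic systems, the situation is well understood. Carswell, MacCluer, and Schuster~\cite{cms} proved that only affine maps induce bounded composition operators on the Fock space; for semigroups, see~\cite{cp}. Ikeda, Ishikawa, and Sawano~\cite{iis} established the same rigidity for a large class of translation-invariant kernels whose spectral density decays faster than exponentially. The Gaussian kernel belongs to this class and is also treated in~\cite{gonzalez} and \cite[Theorem~E.1]{colbrook}.

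Much less is known for stochastic differential equations (SDEs), where the smoothing effect of the noise competes with the nonlinearity. The recent work~\cite{colbrook} characterizes invariance for general Markov kernels by an inequality between positive definite kernels. This inequality involves the transition probabilities and does not reveal which coefficients are allowed. For the Gaussian kernel $\exp(-|C^{-1}(x-y)|^2)$, the best result in terms of the coefficients concerns stable, controllable linear equations $dX_t=AX_t\,dt+B\,dW_t$. By \cite[Theorem~2.1]{pamm}, the RKHS is invariant if
\begin{equation}\label{e:old}
AC^2+C^2A^\top\le 2BB^\top,
\end{equation}
and the necessity of \eqref{e:old} is posed there as an open problem. To our knowledge, neither a rigidity theorem nor an example was available for nonlinear drifts in the presence of noise.

In this work, we determine the SDEs whose Koopman operators form a strongly continuous semigroup on a Gaussian RKHS. We assume neither ellipticity, nor growth conditions, nor non-explosion. The deterministic proofs rely on the fact that the adjoint of a composition operator maps kernel sections to kernel sections, which fails in the presence of noise. Our main tool is instead a bound on the symbol of the generator at complex points. It results from interpolating between the contractivity of Markov operators on the real space and the bound provided by the RKHS far away from it. Testing well-posedness with rapidly oscillating data is a classical idea, familiar from the Lax--Mizohata theorem~\cite{mizohata}. For the converse, we show that Gaussian convolution intertwines each of the remaining generators with another diffusion generator.

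\section{Summary of the key results}\label{s:summary}

We consider the SDE
\begin{equation}\label{e:SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
on $\R^d$ with diffusion matrix $a=\sigma\sigma^\top$ and Koopman operators $(K^tf)(x)=\bE[f(X_t)\,|\,X_0=x]$. An RKHS is called \emph{admissible} if $(K^t)_{t\ge0}$ restricts to a $C_0$-semigroup on it. After a linear change of coordinates, every Gaussian kernel takes the form $e^{-|x-y|^2/4}$, and we use this normalization here.

\smallskip
\noindent\textbf{First main result: classification for the Gaussian kernel}, cf.\ Theorem~\ref{t:main}. If the Gaussian RKHS is admissible, then
\begin{itemize}
\item $a$ is a Killing tensor, i.e., $\om\cdot a(x+s\om)\om$ is independent of $s$;
\item $v:=b-\frac12\dv a$ has the form $v_0+Ax+Q(x)$ with $Q$ quadratic and $x\cdot Q(x)=0$;
\item $Dv(x)+Dv(x)^\top\le a(x)$ for all $x$.
\end{itemize}
A bound $\|K^t\|\le e^{\gamma t}$ on the RKHS holds if and only if these conditions are satisfied and $\dv Q=0$. If the drift is Lipschitz or the noise is bounded, the three conditions alone are equivalent to admissibility. In the remaining case $\dv Q\ne0$, admissibility reduces to the $L^2$-boundedness of the semigroup of an explicit second SDE, cf.\ Proposition~\ref{p:L2}.

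In particular, no nonlinear SDE with additive noise has an admissible Gaussian RKHS, regardless of the bandwidth and the noise level. For linear equations, \eqref{e:old} is not necessary: the sharp condition has the factor $4$ in place of $2$.

\smallskip
\noindent\textbf{Second main result: the threshold for rigidity}, cf.\ Theorem~\ref{t:threshold}. Consider a kernel with spectral density $e^{-2\psi(|\xi|)}$, where $\psi$ is convex and increasing. There is an SDE with a non-affine Lipschitz drift for which the RKHS is admissible if and only if
\[
\psi(r)=O(r\log r)\qquad\text{as }r\to\infty.
\]
Without noise, $\psi'(r)\to\infty$ already forces affine dynamics~\cite{iis}. Hence, noise gains exactly one logarithm over exponential decay.

\smallskip
The paper is organized as follows. Section~\ref{s:setting} fixes the setting. In Section~\ref{s:symbol} we prove the bound on the symbol and draw first consequences. The two main results are established in Sections~\ref{s:gauss} and~\ref{s:radial}, and Section~\ref{s:examples} treats linear equations and the Lorenz system. The appendix contains two technical proofs and an example which shows that invariance at a single lag time does not imply rigidity.

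\section{Setting}\label{s:setting}

Observables are complex-valued. The product $z\cdot w=\sum_jz_jw_j$ on $\C^d$ is bilinear, $|\cdot|$ is the Euclidean norm of vectors and matrices, and $\calS$ is the Schwartz space. The letter $c$ denotes constants that may change from line to line and may depend on the SDE and the kernel.

\subsection{Stochastic differential equations and Koopman operators}
Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$ be locally Lipschitz. The solution $X^x_t$ of \eqref{e:SDE} with initial value $x$ exists up to an explosion time $\zeta^x\in(0,\infty]$. For bounded Borel functions $f$ we set
\[
(K^tf)(x)=\bE\big[f(X^x_t);\,t<\zeta^x\big].
\]
These operators form a semigroup and satisfy
\begin{equation}\label{e:markov}
\|K^tf\|_\infty\le\|f\|_\infty .
\end{equation}
Let $Lf=\frac12\sum_{i,j}a_{ij}\partial_i\partial_jf+b\cdot\nabla f$. The probability that $X^x$ leaves the unit ball around $x$ before time $t$ is $O(t^2)$, by the Burkholder--Davis--Gundy inequality. Hence, It\^o's formula gives
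\begin{equation}\label{e:dynkin}
\lim_{t\downarrow0}\tfrac1t\big((K^tf)(x)-f(x)\big)=(Lf)(x),\qquad x\in\R^d,
\end{equation}
for every bounded $f\in C^2(\R^d)$. If $a$ is smooth, we put $(\dv a)_j=\sum_i\partial_ia_{ij}$ and write
\[
L=\tfrac12\dv(a\nabla\,\cdot\,)+v\cdot\nabla,\qquad v:=b-\tfrac12\dv a.
\]

\subsection{Reproducing kernel Hilbert spaces}
Let $\Psi$ be the set of convex, non-decreasing, non-constant $C^1$-functions $\psi:[0,\infty)\to\R$. For $\psi\in\Psi$, the kernel
\[
k_\psi(x,y)=\int_{\R^d}e^{i\xi\cdot(x-y)}e^{-2\psi(|\xi|)}\,d\xi
\]
generates the RKHS $\bH_\psi$ of all functions
\begin{equation}\label{e:H}
f(x)=\int e^{i\xi\cdot x}h(\xi)\,d\xi\qquad\text{with}\qquad\|f\|^2=\int|h(\xi)|^2e^{2\psi(|\xi|)}\,d\xi<\infty.
\end{equation}
These functions are square integrable, and they are bounded together with all their derivatives.

For a symmetric positive definite matrix $C$, let $\bH_C$ be the RKHS of the Gaussian kernel $\exp(-|C^{-1}(x-y)|^2)$. Up to a constant factor in the norm, which we ignore, it is given by \eqref{e:H} with the weight $e^{|C\xi|^2/4}$. In particular, $\bH_{2I}=\bH_\psi$ with $\psi(r)=r^2/2$. Let $G_s=e^{s\Delta/2}$ be the heat semigroup and $G=G_1$. Then
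\[
G:L^2(\R^d)\to\bH_{2I}
\]
is a constant multiple of a unitary operator.

\subsection{Admissibility}
Let $\bH$ be one of the above spaces, with kernel $k$. The first lemma shows that admissibility just means invariance with a norm bound for small times.

\begin{lem}\label{l:adm}
The space $\bH$ is admissible if and only if $K^t\bH\subset\bH$ for all $t\ge0$ and
\begin{equation}\label{e:M}
M:=\sup_{0\le t\le1}\|K^t\|_{\bH\to\bH}<\infty.
\end{equation}
In this case, the generator $\calL$ of the semigroup on $\bH$ satisfies $\calL f=Lf$ for $f\in\dom\calL$.
\end{lem}
\begin{proof}
Every $C_0$-semigroup satisfies \eqref{e:M}. Conversely, let \eqref{e:M} hold and $f\in\bH$. By \eqref{e:dynkin}, $K^tf\to f$ pointwise as $t\downarrow0$. Since the kernel sections span a dense subspace, $K^tf\to f$ weakly. For semigroups, this implies strong continuity \cite[Chapter~2, Theorem~1.4]{pazy}. The last claim follows from \eqref{e:dynkin}.
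\end{proof}

For Ornstein--Uhlenbeck processes, invariance was verified in \cite[Appendix~D]{pswpn} and~\cite{pamm} by comparing kernels on finite combinations of kernel sections. We use this technique in its dual form, which is the kernel criterion of~\cite{colbrook}. For a finite signed measure $\nu$, set $\|\nu\|_k^2=\iint k\,d\nu\,d\nu$. If $\nu=\sum_j\alpha_j\delta_{x_j}$ is a finite sum with real weights, let $\nu_t=\sum_j\alpha_j\operatorname{Law}(X^{x_j}_t)$.

\begin{lem}\label{l:dual}
Assume that the SDE does not explode and that $\|\nu_t\|_k\le e^{\gamma t}\|\nu\|_k$ for all finitely supported $\nu$ and all $t\ge0$. Then $\bH$ is admissible and $\|K^t\|_{\bH\to\bH}\le e^{\gamma t}$.
\end{lem}
\begin{proof}
As $k$ is real, it suffices to consider real $f\in\bH$. We have
\[
\Big|\sum_j\alpha_j(K^tf)(x_j)\Big|=\Big|\int f\,d\nu_t\Big|\le\|f\|\,\|\nu_t\|_k\le e^{\gamma t}\|f\|\,\Big\|\sum_j\alpha_jk(x_j,\cdot)\Big\|.
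\]
Thus, $k(x,\cdot)\mapsto(K^tf)(x)$ extends to a linear functional of norm at most $e^{\gamma t}\|f\|$. By the reproducing property, its Riesz representative is $K^tf$.
\end{proof}

\subsection{Killing tensors}
A smooth field $T$ of symmetric matrices on $\R^d$ is a \emph{Killing tensor} if $s\mapsto\om\cdot T(x+s\om)\om$ is constant for all $x,\om\in\R^d$. Equivalently,
\begin{equation}\label{e:killing}
\partial_kT_{ij}+\partial_iT_{jk}+\partial_jT_{ki}=0\qquad\text{for all }i,j,k.
\end{equation}
Examples are constant matrices and $T(x)=(Jx)(Jx)^\top$ with $J$ skew-symmetric. We need the following classical facts.

\begin{lem}\label{l:degree}
{\rm(a)} Let $F:\R^d\to\R^d$ be smooth. If $s\mapsto\om\cdot F(x+s\om)$ is a polynomial of degree at most $j$ for all $x,\om\in\R^d$, then $F$ is a polynomial of degree at most $j+1$.

{\rm(b)} A Killing tensor $T$ is a polynomial of degree at most $2$, and $s\mapsto T(x+s\om)\om$ is affine.
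\end{lem}
\begin{proof}
The operator $\nabla_\om-s\nabla_x$ annihilates functions of $x+s\om$ and raises the degree in $s$ by at most one. It maps $\om\cdot F(x+s\om)$ to $F(x+s\om)$. Hence, all directional derivatives of $F$ of order $j+2$ vanish, which proves (a). It also maps $\om\cdot T(x+s\om)\om$ to $2T(x+s\om)\om$, which is therefore affine in $s$. Now apply (a) to the rows of $T$.
\end{proof}

\section{Bound on the symbol of the generator}\label{s:symbol}

Throughout this section, $\psi\in\Psi$ satisfies $\psi'(r)\to\infty$, and $\bH_\psi$ is admissible. By \eqref{e:H} and the Cauchy--Schwarz inequality, every $f\in\bH_\psi$ extends to an entire function with
\begin{equation}\label{e:eval}
|f(x+iy)|^2\le\|f\|^2\int e^{2|\eta||y|-2\psi(|\eta|)}\,d\eta,\qquad x,y\in\R^d.
\end{equation}
In particular, $f\mapsto\partial^\alpha f(z)$ is a bounded functional for all $\alpha$ and $z\in\C^d$. We first continue the Kolmogorov equation to $\C^d$.

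\begin{lem}\label{l:entire}
The coefficients $a$ and $b$ extend to entire functions. For every $f\in\bH_\psi$, the function $u(t,z)=(K^tf)(z)$ satisfies $\partial_tu=Lu$ on $[0,\infty)\times\C^d$.
\end{lem}
\begin{proof}
Write $L=\sum_\alpha c_\alpha\partial^\alpha$, where $\alpha$ runs through the $N$ multi-indices of order $1$ or $2$. Fix $z_0\in\C^d$. The bounded map $f\mapsto(\partial^\alpha f(z_0))_\alpha$ from $\bH_\psi$ to $\C^N$ is onto. Otherwise, by \eqref{e:H}, a non-zero polynomial in $\xi$ times $e^{i\xi\cdot z_0}$ would vanish almost everywhere. As $\dom\calL$ is dense, there are $f_1,\ldots,f_N\in\dom\calL$ such that the entire function $D=\det(\partial^\alpha f_j)_{j,\alpha}$ does not vanish at $z_0$.

On $\R^d$ we have $\sum_\alpha c_\alpha\partial^\alpha f_j=\calL f_j\in\bH_\psi$. By Cramer's rule, $Dc_\alpha=E_\alpha$ on $\R^d$ with entire functions $E_\alpha$. If $D',E'_\alpha$ are obtained from another point, then $D'E_\alpha=DE_\alpha'$ on $\R^d$ and hence on $\C^d$. Therefore, the quotients $E_\alpha/D$ patch together to an entire extension of $c_\alpha$.

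For $f\in\dom\calL$, the identity $u(t,z)=f(z)+\int_0^t(Lu)(s,z)\,ds$ holds for real $z$ and hence for all $z$. Both sides are bounded functionals of $f$, so it holds for all $f\in\bH_\psi$. The integrand is continuous in $s$, and the claim follows.
\end{proof}

For $R\ge1$ we define
\[
s_R:=\psi'(R)-1/R,
\]
which increases to infinity. The left-hand side in the next proposition is the real part of the symbol of $L$ at the point $z$ and the frequency $-R\om$.

\begin{prop}\label{p:symbol}
There is a constant $c$ with the following property. Let $z=x+iy\in\C^d$ with $y\ne0$, and let $R$ satisfy $|y|+1\le\min\{R,s_R\}$. Set
\[
\om=y/|y|,\qquad\la=R/|y|,\qquad E=R^{\,d(|y|+1)/s_R}.
\]
Then
\begin{multline}\label{e:symbol}
R\,\om\cdot\Im b(z)-\tfrac12R^2\Re\big(\om\cdot a(z)\om\big)\\
\le cE\Big[1+\la|a(z)|+\sqrt\la\,\big(R|a(z)\om|+|b(z)|\big)\Big].
\end{multline}
\end{prop}
\begin{proof}
Let $\xi=-R\om$, and let $\calB\subset\R^d$ be the ball with center $-(R-1/R)\om$ and radius $1/R$. For $\eta\in\calB$ we have $|\eta|\le R$ and $|\eta-\xi|\le2/R$. Define
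\[
f(w)=\frac1{|\calB|}\int_\calB e^{i\eta\cdot(w-x)}\,d\eta,\qquad u(t,\cdot)=K^tf,\qquad t\in[0,1].
\]
Then $\|f\|\le cR^{d/2}e^{\psi(R)}$, and $|u|\le1$ on $[0,1]\times\R^d$ by \eqref{e:markov}.

The convexity of $\psi$ gives
\[
s_Rr-\psi(r)\le s_RR-\psi(R)+1-r/R,\qquad r\ge0.
\]
Inserting this into \eqref{e:eval} and using \eqref{e:M}, we find $c_1\ge1$ such that $|u(t,x'+iy')|\le c_1R^de^{Rs_R}$ whenever $|y'|=s_R$. For a real unit vector $\om'$, the function $\tau\mapsto u(t,x'+\tau\om')$ is bounded on the strip $0\le\Im\tau\le s_R$, again by \eqref{e:eval}. Hence, Hadamard's three-lines theorem yields
\begin{equation}\label{e:three}
|u(t,x'+iy')|\le(c_1R^d)^{|y'|/s_R}\,e^{R|y'|},\qquad x'\in\R^d,\quad|y'|\le s_R.
\end{equation}

Now set $\phi(t,w)=u(t,w)e^{-i\xi\cdot(w-x)}$, and let $w=x'+iy'$ satisfy $|w-z|\le\la^{-1/2}$. Since $\la\ge1$, we have $|y'|\le|y|+1\le s_R$. Moreover,
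\[
R|y'|+\xi\cdot y'=\la\big(|y||y'|-y\cdot y'\big)\le\tfrac\la2|y-y'|^2\le\tfrac12.
\]
Thus, \eqref{e:three} shows that $|\phi(t,w)|\le cE$ on this ball. By Cauchy's estimates,
\begin{equation}\label{e:cauchy}
|\nabla^j\phi(t,z)|\le cE\la^{j/2},\qquad j=0,1,2,\quad t\in[0,1].
\end{equation}
On the other hand,
\[
\phi(0,z)=\frac1{|\calB|}\int_\calB e^{-(\eta-\xi)\cdot y}\,d\eta\ge e^{-2}.
\]

By Lemma~\ref{l:entire}, $\partial_t\phi(t,z)=p\,\phi(t,z)+q(t)$, where
\begin{align*}
p&=-\tfrac12\xi\cdot a(z)\xi+i\,\xi\cdot b(z),\\
q(t)&=\big(b(z)+ia(z)\xi\big)\cdot\nabla\phi(t,z)+\tfrac12\sum_{j,k}a_{jk}(z)\partial_j\partial_k\phi(t,z).
\end{align*}
The left-hand side of \eqref{e:symbol} equals $\Re p$, which we may assume to be positive. Then
\[
e^{-2}\le\phi(0,z)=e^{-p}\phi(1,z)-\int_0^1e^{-pt}q(t)\,dt\le\frac{|\phi(1,z)|+\sup_t|q(t)|}{\Re p}.
\]
Together with \eqref{e:cauchy}, this proves the claim.
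\end{proof}

At a fixed point $z$ and for large frequencies, the diffusion term dominates.

\begin{cor}\label{c:killing}
The diffusion matrix $a$ is a Killing tensor.
\end{cor}
\begin{proof}
Fix $x\in\R^d$ and a real unit vector $\om$, and consider the entire function $F(\tau)=\om\cdot a(x+\tau\om)\om$. For $\Im\tau>0$, apply \eqref{e:symbol} at $z=x+\tau\om$ and let $R\to\infty$. Eventually $E\le R^{1/4}$, so the right-hand side is $O(R^{7/4})$. Hence, $\Re F\ge0$ on the upper half-plane. Since $F$ is real on $\R$, we get $\Re F\ge0$ on $\C$, and $F$ is constant by Liouville's theorem.
\end{proof}

The drift is more delicate. The left-hand side of \eqref{e:symbol} controls a single component of $\Im b(z)$, and only from above, while all components appear on the right. An absorption argument, which we give in Appendix~\ref{a:growth}, nevertheless leads to a bound on
\[
m(r):=\max\{|b(z)|:z\in\C^d,\ |z|\le r\}.
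\]

\begin{prop}\label{p:growth}
There are constants $c$ and $n_0$ such that $m(r)\le cR^{n_0}$ whenever $r\ge1$, $R\ge r+2$, and $s_R\ge4d(r+2)$.
\end{prop}

\section{Classification for the Gaussian kernel}\label{s:gauss}

Let $C$ be symmetric and positive definite. We consider the following conditions.
\begin{enumerate}
\item[(G1)] $a$ is smooth, and $s\mapsto\xi\cdot a(x+sC^2\xi)\xi$ is constant for all $x,\xi\in\R^d$.
\item[(G2)] $v(x)=v_0+Ax+Q(x)$, where $v_0\in\R^d$, $A\in\R^{d\times d}$, and $Q$ is a homogeneous quadratic vector field with $x\cdot C^{-2}Q(x)=0$ for all $x$.
\item[(G3)] $Dv(x)\,C^2+C^2Dv(x)^\top\le4a(x)$ for all $x\in\R^d$.
\end{enumerate}

\begin{thm}\label{t:main}
Let $b$ and $\sigma$ be locally Lipschitz.
\begin{enumerate}
\item[\rm(a)] If $\bH_C$ is admissible, then {\rm(G1)--(G3)} hold.
\item[\rm(b)] The following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] There is $\gamma\in\R$ such that $K^t\bH_C\subset\bH_C$ and $\|K^t\|_{\bH_C\to\bH_C}\le e^{\gamma t}$ for all $t\ge0$.
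\item[\rm(ii)] {\rm(G1)--(G3)} hold and $\dv Q=0$.
\end{enumerate}
In this case, one can take $\gamma=-\frac12\Tr A$.
\end{enumerate}
\end{thm}

The substitution $x'=2C^{-1}x$ transforms $\bH_C$ into $\bH_{2I}$ and replaces $a$ and $v$ by $4C^{-1}aC^{-1}$ and $2C^{-1}v$. It preserves $\dv v$ and turns (G1)--(G3) into the same conditions for $2I$. \emph{In all proofs of this section, we therefore assume $C=2I$.} With
\[
S:=Dv+Dv^\top,
\]
the conditions then say that $a$ is a Killing tensor, that $x\cdot Q(x)=0$, and that $S\le a$. Before proving the theorem, we record what the first two conditions imply. The proof is given in Appendix~\ref{a:intertwining}.

\begin{lem}\label{l:intertwining}
Let $C=2I$ and assume {\rm(G1)} and {\rm(G2)}. Then the SDE does not explode, and all moments of $X_t^x$ are locally bounded in $t$. Moreover, $LG=G\wt L$ on $\calS$, where
\[
\wt L=\tfrac12\dv\big((a-S)\nabla\,\cdot\,\big)+\big(v+\tfrac12\nabla\dv v\big)\cdot\nabla.
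\]
\end{lem}

In this situation, It\^o's formula gives the pointwise identity
\begin{equation}\label{e:duhamel}
K^tGg-Gg=\int_0^tK^sG\wt Lg\,ds,\qquad g\in\calS.
\end{equation}
Since $\nabla\dv v$ is constant, integration by parts shows that for real $g\in\calS$,
\begin{equation}\label{e:energy}
2\langle\wt Lg,g\rangle_{L^2}=-\int\nabla g\cdot(a-S)\nabla g\,dx-\int(\Tr A+\dv Q)\,g^2\,dx.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Condition (G1) is Corollary~\ref{c:killing}. For the Gaussian kernel we have $s_R=R-1/R$. Hence, Proposition~\ref{p:growth} applies with $R=5d(r+2)$ and shows that the entire function $b$ is a polynomial.

Let $j$ be the largest degree of the polynomials $\tau\mapsto\om\cdot b(x+\tau\om)$, where $x\in\R^d$ and $\om$ is a real unit vector. Suppose that $j\ge2$. Fix $x$ and $\om$ for which this degree is attained, and let $\beta\in\R\setminus\{0\}$ be the leading coefficient. Since $j\ge2$, there is $\theta\in(0,\pi)$ with $\beta\sin(j\theta)>0$. We apply \eqref{e:symbol} with
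\[
z=x+\rho e^{i\theta}\om,\qquad R=\rho^{3/2},\qquad\rho\to\infty.
\]
Then $E\to1$ and $\la=\rho^{1/2}/\sin\theta$. The number $\om\cdot a(z)\om$ does not depend on $\rho$, and Lemma~\ref{l:degree} gives
\[
|a(z)\om|=O(\rho),\qquad|a(z)|=O(\rho^2),\qquad|b(z)|=O(\rho^{j+1}).
\]
Thus, \eqref{e:symbol} becomes
\[
\big(\beta\sin(j\theta)+o(1)\big)\rho^{j+3/2}-O(\rho^3)\le O\big(\rho^{5/2}+\rho^{11/4}+\rho^{j+5/4}\big),
\]
which is impossible. Hence, $j\le1$, and $b$ has degree at most $2$ by Lemma~\ref{l:degree}. If $Q$ is its quadratic part, the coefficient of $\tau^2$ in $\om\cdot b(x+\tau\om)$ is $\om\cdot Q(\om)$, so it vanishes. As $\dv a$ is affine, (G2) follows.

The operators $T^t=G^{-1}K^tG$ form a $C_0$-semigroup on $L^2(\R^d)$. By \eqref{e:duhamel}, its generator extends $\wt L|_\calS$. The resolvent bound for generators yields
\begin{equation}\label{e:resolvent}
\Lambda\|g\|_{L^2}\le c\|(\Lambda-\wt L)g\|_{L^2}
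\end{equation}
for all $g\in\calS$ and all sufficiently large $\Lambda>0$. Suppose that $\om\cdot(a-S)(x_0)\om=-2\kappa<0$ for some $x_0,\om\in\R^d$. Choose $0\ne\chi\in C_c^\infty(\R^d)$ and set $g_R(x)=\chi(\sqrt R(x-x_0))e^{iR\om\cdot x}$. On the support of $g_R$, the coefficients of $\wt L$ vary by $O(R^{-1/2})$, and each derivative of the cutoff costs a factor $\sqrt R$. Therefore,
\[
\|(\kappa R^2-\wt L)g_R\|_{L^2}=O(R^{3/2})\,\|g_R\|_{L^2}\qquad\text{as }R\to\infty,
\]
contradicting \eqref{e:resolvent}. This proves (G3).

\smallskip
(b) Assume (i). Then $\bH_C$ is admissible, so (G1)--(G3) hold. Differentiating $\|T^tg\|_{L^2}^2\le e^{2\gamma t}\|g\|_{L^2}^2$ at $t=0$ gives $\langle\wt Lg,g\rangle_{L^2}\le\gamma\|g\|_{L^2}^2$ for real $g\in\calS$. Suppose that the linear function $\dv Q$ is not zero. Choose a real $g\in C_c^\infty(\R^d)$ with $\|g\|_{L^2}=1$ and support in $\{\dv Q<0\}$, and insert $\rho^{-d/2}g(\cdot/\rho)$ into \eqref{e:energy}. As $\rho\to\infty$, the first term on the right stays bounded, because $a-S$ has degree at most $2$. The second term tends to $+\infty$, a contradiction.

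Conversely, assume (ii). Let $\nu$ be finitely supported, and let $g_t=G\nu_t$ be the convolution of $\nu_t$ with the standard Gaussian density. Then $\|\nu_t\|_k^2=(4\pi)^{d/2}\|g_t\|_{L^2}^2$. By the moment bounds in Lemma~\ref{l:intertwining}, $g_t$ is bounded in $\calS$ on bounded time intervals. Integrating \eqref{e:duhamel} with respect to $\nu$, we obtain
\begin{equation}\label{e:FP}
g_t=g_0+\int_0^t\wt L^*g_s\,ds,
\end{equation}
where $\wt L^*$ is the formal adjoint. In particular, $t\mapsto g_t$ is continuous in $\calS$, and hence continuously differentiable. By \eqref{e:energy} and (G3),
\[
\frac d{dt}\|g_t\|_{L^2}^2=2\langle g_t,\wt Lg_t\rangle_{L^2}\le-\Tr A\cdot\|g_t\|^2_{L^2}.
\]
Gronwall's inequality and Lemma~\ref{l:dual} now give (i) with $\gamma=-\frac12\Tr A$.
\end{proof}

Under either of the usual growth assumptions, the classification takes a simpler form.

\begin{cor}\label{c:standard}
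{\rm(a)} Let $b$ be globally Lipschitz. Then $\bH_C$ is admissible if and only if {\rm(G1)} holds, $v(x)=v_0+Ax$, and $AC^2+C^2A^\top\le4a(x)$ for all $x$.

{\rm(b)} Let $\sigma$ be bounded. Then $\bH_C$ is admissible if and only if $a$ is constant, $b(x)=v_0+Ax$, and $AC^2+C^2A^\top\le4a$.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem~\ref{t:main}(b). Let $\bH_C$ be admissible, so that (G1)--(G3) hold. In case (a), clearly $Q=0$. In case (b), the polynomial $a$ is bounded and hence constant. By (G3), the linear function $DQ+DQ^\top$ is bounded above and hence zero. Thus, $s\mapsto\om\cdot Q(x+s\om)$ is constant, and Lemma~\ref{l:degree}(a) gives $Q=0$.
\end{proof}

If (G1)--(G3) hold with $\dv Q\neq0$, Theorem~\ref{t:main} rules out a bound $e^{\gamma t}$, but not a bound $Me^{\gamma t}$. We do not know whether the latter ever occurs. The following criterion shows that this is a question about $L^2$ alone.

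\begin{prop}\label{p:L2}
Let $C=2I$ and assume {\rm(G1)--(G3)}. Then $\wt L$ is the generator of an SDE with locally Lipschitz coefficients. Denote its Koopman operators by $\wt K^t$. The space $\bH_C$ is admissible if and only if there is $M$ such that $\|\wt K^tg\|_{L^2}\le M\|g\|_{L^2}$ for all $g\in C_c^\infty(\R^d)$ and $t\in[0,1]$.
\end{prop}
\begin{proof}
The matrix $a-S$ is positive semi-definite with bounded second derivatives, so its square root is Lipschitz \cite[Theorem~5.2.3]{sv}. This proves the first claim, and also uniqueness for the martingale problem of $\wt L$.

We use the superposition principle \cite[Theorem~2.5]{trevisan}. It states that a weakly continuous curve of probability measures which solves a Fokker--Planck equation, and along which the coefficients are integrable in space and time, consists of the marginals of a solution of the martingale problem. Applied to \eqref{e:FP} with $\nu=\delta_x$, it yields $(K^tGg)(x)=(G\wt K^tg)(x)$.

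Since $G$ is injective on tempered distributions, $K^tGg\in\bH_C$ holds if and only if $\wt K^tg\in L^2$, and the norms are proportional. The claim follows because $GC_c^\infty(\R^d)$ is dense in $\bH_C$ and convergence in $\bH_C$ implies uniform convergence.
\end{proof}

\begin{rem}\label{r:small}
Theorem~\ref{t:main}(a) depends on the behavior for small times, and necessarily so. In Appendix~\ref{a:tanh} we give a nonlinear SDE with additive noise such that $K^t\bH_C\subset\bH_C$ for all $t\ge C^2/4$. The same example shows that \eqref{e:M} cannot be dropped from Theorem~\ref{t:threshold}(a) below. For the Gaussian kernel, invariance for \emph{all} $t>0$ implies \eqref{e:M} if the SDE is linear, cf.\ Corollary~\ref{c:linear}. We do not know whether this implication holds in general.
\end{rem}

\section{Extension to radial kernels}\label{s:radial}

We now determine how fast the spectral density must decay in order to force rigidity.

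\begin{thm}\label{t:threshold}
Let $\psi\in\Psi$.
\begin{enumerate}
\item[\rm(a)] Assume that $\limsup_{r\to\infty}\psi(r)/(r\log r)=\infty$ and that $\bH_\psi$ is admissible. Then $a$ is a Killing tensor. If $|b(x)|\le c(1+|x|)^n$ on $\R^d$ for some $n\in\N$, then $b$ is a polynomial of degree at most $n$. In particular, a Lipschitz drift is affine.
\item[\rm(b)] Assume that $\psi(r)=O(r\log r)$. Then there is $\veps>0$ such that $\bH_\psi$ is admissible whenever $a$ is constant and positive definite and $b(x)=\sum_l\beta_le^{i\eta_l\cdot x}$ is a real-valued finite sum with $\beta_l\in\C^d$, $\eta_l\in\R^d$, and $|\eta_l|\le\veps$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By convexity, $\psi'(R)\ge(\psi(R)-\psi(0))/R$. Hence, there are $R_l\to\infty$ with $s_{R_l}/\log R_l\to\infty$. In particular, $\psi'\to\infty$, so the results of Section~\ref{s:symbol} apply, and $a$ is a Killing tensor. Set $r_l=\min\{R_l,s_{R_l}/(4d)\}-2$. Then $r_l/\log R_l\to\infty$, and Proposition~\ref{p:growth} yields
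\begin{equation}\label{e:type0}
r_l^{-1}\log^+m(r_l)\to0.
\end{equation}
Fix a component $b_k$ and a real unit vector $\om$. The function $F(\tau)=b_k(\tau\om)(\tau+i)^{-n}$ is holomorphic on the closed upper half-plane and bounded on $\R$. In the half-disk of radius $r_l$, the harmonic measure of the circular arc at a fixed point is $O(1/r_l)$. By \eqref{e:type0} and the subharmonicity of $\log^+|F|$, we obtain $\log^+|F|\le\sup_\R\log^+|F|$ on the half-plane. By reflection and Liouville's theorem, $\tau\mapsto b_k(\tau\om)$ is a polynomial of degree at most $n$. As $\om$ is arbitrary, all terms of higher degree in the Taylor series of $b$ vanish.

\smallskip
(b) Since $\psi'(r)\le(\psi(2r)-\psi(r))/r$, there is $\kappa\ge1$ with $\psi'(r)\le\kappa\log(2+r)$ for all $r\ge0$. Let $\veps=1/(2\kappa)$. For $|\eta|\le\veps$ we have
\begin{equation}\label{e:shift}
e^{\psi(|\xi+\eta|)-\psi(|\xi|)}\le e^{\veps\psi'(|\xi|+1)}\le(3+|\xi|)^{1/2}.
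\end{equation}
Let $\nu$ be finitely supported and $\wh\nu_t(\xi)=\int e^{i\xi\cdot x}\,d\nu_t(x)$. The coefficients are bounded, so It\^o's formula gives
\[
\partial_t\wh\nu_t(\xi)=-\tfrac12(\xi\cdot a\xi)\,\wh\nu_t(\xi)+i\sum_l(\xi\cdot\beta_l)\,\wh\nu_t(\xi+\eta_l).
\]
Set $h_t(\xi)=|\wh\nu_t(\xi)|e^{-\psi(|\xi|)}$, so that $\|\nu_t\|_{k_\psi}=\|h_t\|_{L^2}$. As $\wh\nu_t$ is bounded and $e^{-\psi}$ decays exponentially, we may differentiate under the integral. Using \eqref{e:shift} and then $2h_t(\xi)h_t(\xi+\eta_l)\le h_t(\xi)^2+h_t(\xi+\eta_l)^2$, we get
\begin{align*}
\frac d{dt}\|h_t\|_{L^2}^2&\le-\int(\xi\cdot a\xi)\,h_t^2\,d\xi+2\sum_l|\beta_l|\int(3+|\xi|)^{3/2}h_t(\xi)h_t(\xi+\eta_l)\,d\xi\\
&\le\int\Big[-\xi\cdot a\xi+2(4+|\xi|)^{3/2}\sum_l|\beta_l|\Big]h_t^2\,d\xi.
\end{align*}
The bracket is bounded above, and Lemma~\ref{l:dual} completes the proof.
\end{proof}

For instance, if $\psi(r)=r\log(1+r)$, then only affine maps induce bounded composition operators on $\bH_\psi$ by~\cite{iis}. Nevertheless, $\bH_\psi$ is admissible for the scalar equation $dX_t=\sin(\veps X_t)\,dt+dW_t$.

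\section{Examples}\label{s:examples}

We apply Theorem~\ref{t:main} first to linear equations and then to quadratic models from fluid dynamics.

\subsection{Ornstein--Uhlenbeck processes}
In the linear case, no a priori bound on the norms is needed.

\begin{cor}\label{c:linear}
For $dX_t=AX_t\,dt+B\,dW_t$, we have $K^t\bH_C\subset\bH_C$ for all $t\ge0$ if and only if
\[
AC^2+C^2A^\top\le4BB^\top.
\]
\end{cor}
\begin{proof}
Sufficiency is contained in Theorem~\ref{t:main}(b). For necessity, let $\Sigma_t=\int_0^te^{sA}BB^\top e^{sA^\top}ds$. If $f(x)=\int e^{i\xi\cdot x}h(\xi)\,d\xi$, then
\[
(K^tf)(x)=\int e^{i\xi\cdot e^{tA}x}\,e^{-\xi\cdot\Sigma_t\xi/2}\,h(\xi)\,d\xi.
\]
A change of variables gives
\[
\|K^tf\|^2=e^{-t\Tr A}\int|h(\xi)|^2\exp\Big(\tfrac14|Ce^{tA^\top}\xi|^2-\xi\cdot\Sigma_t\xi\Big)\,d\xi.
\]
This is finite for all $f\in\bH_C$ only if the ratio of the last weight to $e^{|C\xi|^2/4}$ is bounded, that is, if $e^{tA}C^2e^{tA^\top}-4\Sigma_t\le C^2$. Equality holds at $t=0$, and differentiation at this point proves the claim.
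\end{proof}

Now let $d=2$, $B=C=I$, and
\[
A=\begin{pmatrix}-1&5\\0&-1\end{pmatrix}.
\]
Then $A$ is Hurwitz, $(A,B)$ is controllable, and the largest eigenvalue of $A+A^\top$ is $3$. Hence, $\bH_C$ is invariant although \eqref{e:old} fails. This answers the question of~\cite{pamm} in the negative.

\subsection{The Lorenz system with transport noise}
Let $J_1,\ldots,J_d$ be skew-symmetric matrices with $\sum_jJ_je_j=0$, where $(e_j)$ is the standard basis. The vector field $Q(x)=\sum_jx_jJ_jx$ satisfies $x\cdot Q(x)=0$ and $\dv Q=0$. For $\alpha,\kappa>0$, consider the Stratonovich equation
\begin{equation}\label{e:transport}
dX_t=\big(v_0+AX_t+Q(X_t)\big)\,dt+\alpha\,dW_t+\kappa\sum_jJ_jX_t\circ dW^j_t,
\end{equation}
where $W$ is $d$-dimensional, the $W^j$ are scalar, and all these Brownian motions are independent. Here, $v=v_0+Ax+Q$ and
\[
\xi\cdot a(x)\xi=\alpha^2|\xi|^2+\kappa^2\sum_j(\xi\cdot J_jx)^2.
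\]
Let $C=2\ell I$ with $\ell>0$. Then (G1) and (G2) hold, and (G3) reads $\ell^2(Dv+Dv^\top)\le a$. We have
\[
2\ell^2\,\xi\cdot DQ(x)\xi=2\ell^2\sum_j\xi_j\,(\xi\cdot J_jx)\le\frac{\ell^4}{\kappa^2}|\xi|^2+\kappa^2\sum_j(\xi\cdot J_jx)^2.
\]
Therefore, (G3) is satisfied as soon as
\[
\ell^2\la_{\max}(A+A^\top)+\ell^4/\kappa^2\le\alpha^2.
\]
For any noise levels $\alpha,\kappa>0$, every sufficiently narrow isotropic Gaussian kernel thus has an admissible RKHS, and $\|K^t\|\le e^{-t\Tr A/2}$. If instead $\kappa=0$ and $Q\ne0$, no Gaussian RKHS is admissible, by Corollary~\ref{c:standard}(b).

The Lorenz system is the case $d=3$, $J_1x=(0,-x_3,x_2)^\top$, and $J_2=J_3=0$, for which $Q(x)=(0,-x_1x_3,x_1x_2)^\top$. The last term in \eqref{e:transport} is then the transport noise derived for this model by Geurts, Holm, and Luesink~\cite{ghl}.

\appendix

\section{Proof of Proposition~\ref{p:growth}}\label{a:growth}

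Fix $r$ and $R$ as in the statement. Let $r\le\rho-\delta<\rho\le r+1$ and $R'\ge R$. No constant below depends on these five parameters. For $z=x+iy$ define
\[
h(z)=y\cdot\Im b(z)=-\tfrac14(z-\bar z)\cdot\big(b(z)-\overline{b(z)}\big).
\]

We first bound $h$ from above. If $|z|\le\rho$ and $y\ne0$, Proposition~\ref{p:symbol} applies with $R'$ in place of $R$. Since $s_{R'}\ge s_R\ge4d(r+2)$, we have $E\le(R')^{1/4}$. Furthermore, $|y|\le R$, and $|a(z)|\le cR^2$ by Corollary~\ref{c:killing} and Lemma~\ref{l:degree}. Dividing \eqref{e:symbol} by $\la=R'/|y|\ge1$, we obtain
\[
h(z)\le N:=c\Big((R')^4+R^{1/2}(R')^{-1/4}m(\rho)\Big),\qquad|z|\le\rho,
\]
with some $c\ge1$. For $y=0$, this bound is trivial.

Next, we turn the one-sided bound into an $L^1$-bound. The ball $\{|z|\le\rho\}$ is invariant under $z\mapsto e^{i\theta}z$. Averaging over $\theta$ shows that only the linear term of the Taylor series of $b$ contributes to the integral of $h$ over this ball. Hence, this integral is $O(\rho^{2d+2})$, and
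\[
\int_{|z|\le\rho}|N-h|=\int_{|z|\le\rho}(N-h)\le cR^{2d}N.
\]

In terms of Wirtinger derivatives, the definition of $h$ gives
\[
\partial_j\partial_lb_k=4\,\partial_j\partial_l\bar\partial_k(h-N).
\]
The left-hand side is holomorphic, so it is unchanged by convolution with a radial mollifier supported in $\{|z|\le\delta\}$. Moving the three derivatives onto the mollifier, we find
\[
|\partial_j\partial_lb_k(z)|\le c\,\delta^{-2d-3}R^{2d}N,\qquad|z|\le\rho-\delta.
\]
Taylor's formula at the origin yields $m(\rho-\delta)\le c\,\delta^{-2d-3}R^{2d+2}N$. Thus, there is $c_2\ge1$ such that
\[
m(\rho-\delta)\le\Lambda\Big((R')^4+(R')^{-1/4}m(\rho)\Big),\qquad\Lambda:=c_2(R/\delta)^{2d+3}.
\]

It remains to absorb $m(\rho)$. Set $n_0=17(2d+3)$ and $\veps=2^{-n_0-1}$, and choose $R'=(\Lambda/\veps)^4\ge R$. Then
\[
m(\rho-\delta)\le\veps\,m(\rho)+\veps^{-16}\Lambda^{17}=\veps\,m(\rho)+c\,(R/\delta)^{n_0}.
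\]
For the radii $\rho_n=r+1-2^{-n}$, $n\ge0$, this gives $m(\rho_n)\le\veps\,m(\rho_{n+1})+c\,2^{nn_0}R^{n_0}$. By iteration,
\[
m(r)\le\veps^nm(r+1)+cR^{n_0}\sum_{l=0}^{n-1}2^{-l},
\]
and the claim follows as $n\to\infty$.\qed

\section{Proof of Lemma~\ref{l:intertwining}}\label{a:intertwining}

By (G1), (G2), and Lemma~\ref{l:degree}, we have $x\cdot b(x)\le c(1+|x|^2)$ and $|a(x)|\le c(1+|x|^2)$. Hence, $V_n(x)=(1+|x|^2)^n$ satisfies $LV_n\le c_nV_n$ for each $n\in\N$. It\^o's formula up to the exit times from large balls shows that there is no explosion and that $\bE V_n(X_t^x)\le e^{c_nt}V_n(x)$.

We next verify that every Killing tensor $T$ satisfies
\begin{equation}\label{e:carter}
[\Delta,\dv(T\nabla\,\cdot\,)]=0,
\end{equation}
which is the flat case of an observation of Carter~\cite{carter}. We sum over repeated indices. Since $T$ has degree at most $2$, the commutator equals
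\[
2(\partial_kT_{ij})\,\partial_i\partial_j\partial_k+\big(\Delta T_{ij}+2\,\partial_i\partial_kT_{jk}\big)\,\partial_i\partial_j.
\]
The first term vanishes by \eqref{e:killing}. Applying $\partial_k$ to \eqref{e:killing} gives $\Delta T_{ij}+\partial_i\partial_kT_{jk}+\partial_j\partial_kT_{ik}=0$, so the second term vanishes as well.

The matrix $S$ is a Killing tensor, too. Indeed, $\om\cdot S(x+s\om)\om=2\frac d{ds}\,\om\cdot v(x+s\om)$, and $s\mapsto\om\cdot v(x+s\om)$ is affine because $\om\cdot Q(\om)=0$. Using \eqref{e:carter} for $T=a$ and the identity $\dv S=\Delta v+\nabla\dv v$, we obtain
\[
[\Delta,L]=[\Delta,v\cdot\nabla]=S_{ij}\partial_i\partial_j+\Delta v\cdot\nabla=\dv(S\nabla\,\cdot\,)-(\nabla\dv v)\cdot\nabla.
\]
Thus, $\wt L=L-\frac12[\Delta,L]$. Since $\nabla\dv v$ is constant, \eqref{e:carter} for $T=S$ shows that $[\Delta,[\Delta,L]]=0$.

All these operators have polynomial coefficients and act continuously on $\calS$. For $g\in\calS$ and $s\in[0,1]$, we may therefore compute
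\[
\frac d{ds}\,G_s\big(L-\tfrac s2[\Delta,L]\big)G_{1-s}\,g=-\tfrac s4\,G_s[\Delta,[\Delta,L]]\,G_{1-s}\,g=0.
\]
Comparing $s=0$ with $s=1$ gives $LGg=G\wt Lg$.\qed

\section{An example: Invariance without admissibility}\label{a:tanh}

Consider the scalar SDE
\[
dX_t=-\tanh(X_t)\,dt+dW_t.
\]
In the variable $\sinh x$, it is one of the explicitly solvable diffusions of Wong~\cite{wong}. We derive the formula we need directly. Let $\chi_\pm(x)=e^{\pm x}/(2\cosh x)$ and $\varpi=\chi_+'=-\chi_-'$. For $f\in\bH_\psi$ define
\[
(V_tf)(x)=(\chi_+f)(x-t)+(\chi_-f)(x+t)+\int_{x-t}^{x+t}\varpi f\,dy.
\]
We claim that $K^tf=G_tV_tf$. Set $u=G_tV_tf$ and $u_\pm=G_t[(\chi_\pm f')(\cdot\mp t)]$. Differentiating $V_tf$ in $x$ and in $t$ shows that
\[
\partial_xu=u_++u_-\qquad\text{and}\qquad\partial_tu-\tfrac12\partial_x^2u=u_--u_+.
\]
The heat kernel $p_t$ satisfies $p_t(x-y\mp t)=p_t(x-y)e^{\pm(x-y)-t/2}$. Therefore,
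\[
u_\pm=e^{\pm x}e^{-t/2}\,G_t\Big[\frac{f'}{2\cosh}\Big],
\]
and $u_--u_+=-\tanh(x)\,\partial_xu$. Hence, $\partial_tu=Lu$ and $u(0,\cdot)=f$. As $u$ and its derivatives are bounded on bounded time intervals, It\^o's formula proves the claim.

The operator $V_t$ is bounded on $L^2(\R)$, so $K^t\bH_\psi\subset G_tL^2(\R)$. The latter space is contained in $\bH_\psi$ whenever $2\psi(r)-tr^2$ is bounded above. This has two consequences.
\begin{itemize}
\item For the Gaussian kernel, $K^t\bH_C\subset\bH_C$ holds for all $t\ge C^2/4$. However, $\bH_C$ is not admissible, by Corollary~\ref{c:standard}.
\item For $\psi(r)=r^{3/2}$, we even have $K^t\bH_\psi\subset\bH_\psi$ for all $t\ge0$. By Theorem~\ref{t:threshold}(a) and Lemma~\ref{l:adm}, the bound \eqref{e:M} fails.
\end{itemize}

\end{document}
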